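\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\diam}{diam}

\title{Positive curvature and non-abelian symmetry in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

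\begin{document}

\begin{abstract}
We prove that a closed, simply connected, positively curved six-manifold with an isometric action of a non-abelian connected group is diffeomorphic to a member of an explicit list, completing work of Liu and of Gao and Liu. We also obtain an equivariant list for all even-dimensional cohomogeneity-three actions whose quotient has no boundary.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry program asks which positively curved manifolds have large isometry groups. In dimension four a circle action suffices for a complete answer, by Hsiang and Kleiner \cite{HK89} and Grove and Wilking \cite{GW14}. In dimension six the classical examples are $S^6$, $\CP^3$, the Wallach flag manifold $W^6$ \cite{Wal72} and the Eschenburg flag manifold $E^6$ \cite{Esc82}. Each of them has an isometric action of $\SU(2)$ or $\SO(3)$ with cohomogeneity three.

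Khalili Samani and Radeschi \cite{KR25} proved that a closed, simply connected, positively curved cohomogeneity-three manifold is rationally elliptic if its quotient has no boundary. They listed the possible graphs of non-principal orbits and asked which of them occur. In dimension six, Liu \cite{Liu} computed the Euler characteristic and recognized several actions. Gao and Liu \cite{GL26} then classified the remaining $\SU(2)$-actions, and determined the manifold for $\SO(3)$-actions which have boundary in the quotient or whose finite isotropy groups are all cyclic. For the other $\SO(3)$-actions they obtained two infinite families of abstract graphs, five further graphs, and rational invariants. The embeddings of these graphs, and the manifolds themselves, were left open.

This paper settles those cases. To state the outcome, let $Q^3\subset\CP^4$ be the quadric, and let $V_d$ be the space of complex binary forms of degree $d$. For $k\geq2$, let $Y_k$ be the $\CP^1$-bundle over $\PP(V_2)=\CP^2$ with fiber $\PP(V_k/fV_{k-2})$ over $[f]$. It is the projectivization of a Schwarzenberger bundle \cite{Sch61}, and $Y_2=W^6$. For odd $j\geq1$, let $M_j$ be the manifold of \cite[Theorem 1.2(ii)]{GL26}. It is the union of a $4$-disk bundle over $S^2$ and the $2$-disk bundle over $S^2\times S^2$ with Euler class $(2,j)$.

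\begin{maintheorem}\label{T:A}
Let $M^6$ be a closed, simply connected, positively curved Riemannian manifold, and assume that the identity component of its isometry group is non-abelian. Then $M$ is diffeomorphic to one of the following:
\begin{enumerate}
\item $S^6$, $Q^3$ or $E^6$;
\item a linear $S^2$-bundle over $S^4$ (these include $\CP^3$);
\item a linear $\CP^2$-bundle over $S^2$;
\item $Y_k$ for some $k\geq2$, or $M_j$ for some odd $j\geq1$.
\end{enumerate}
In particular, $H^*(M;\Z)$ is torsion free and concentrated in even degrees.
\end{maintheorem}

In the setting of \cite{KR25} we determine the action as well, in every even dimension. Write $T$ for a maximal torus of $G=\SU(2)$ or $\SO(3)$, and $\C_p$ for its representation of weight $p$. Set
\[
N_{p,q}=G\times_TS(\C_p\oplus\C_q\oplus\R),\qquad B_q=\SO(3)\times_T\PP(\C_0\oplus\C_1\oplus\C_{q+1}).
\]

\begin{maintheorem}\label{T:B}
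Let a compact connected Lie group $G$ act effectively and isometrically on a closed, simply connected, positively curved manifold $M$ of even dimension, with cohomogeneity three and $\partial(M/G)=\emptyset$. Up to equivariant diffeomorphism, one of the following holds.
\begin{enumerate}
\item $G=S^1$ acts linearly on $S^4$ or $\CP^2$.
\item $G=\SU(2)$, and $M$ is $S(\R^3\oplus\C^2)$, $W^6$, $E^6$, $N_{1,1}$, or $N_{p,p+2}$ with $p$ odd.
\item $G=\SO(3)$, and $M$ is one of
\[
N_{1,q}\ \ (q\geq1),\qquad N_{p,p+1}\ \ (p\geq2),\qquad B_q\ \ (q\geq1),\qquad Y_k\ \ (k\geq2),
\]
or $M$ is $S^6$, $\CP^3$ or $Q^3$ with the action induced by an irreducible representation on $\R^7$, $V_3$ or $V_4$, respectively.
\end{enumerate}
\end{maintheorem}

The last theorem holds in all dimensions. It decides the fourth and fifth entries in the table of unknown graphs in \cite[Appendix A]{KR25}. A \emph{lollipop} is a cycle with two vertices, together with an edge joining one of them to a third vertex. We require the trivalent vertex to be an orbifold point.

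\begin{maintheorem}\label{T:C}
Let a compact connected Lie group $G$ act effectively and isometrically on a closed, simply connected, positively curved manifold $M$, with cohomogeneity three and $\partial(M/G)=\emptyset$. If the graph of non-principal orbits is a lollipop, then the isotropy group at its trivalent vertex is neither octahedral nor icosahedral. The tetrahedral group does occur, for the action of $\SO(3)\times\SO(2)$ on the Berger space $\SO(5)/\SO(3)$.
\end{maintheorem}

\begin{remark}
Cases (1) and (2) of Theorem \ref{T:B} are due to \cite{GW14} and to \cite{Liu,GL26}, and the boundary case of Theorem \ref{T:A} is taken from \cite{Liu,GL26}. What is proved here is case (3) of Theorem \ref{T:B}, independently of \cite{GL26}, together with Theorem \ref{T:C}.

As with the cohomogeneity-one classification in \cite{GWZ08}, the lists contain candidates. We do not decide which of the non-classical ones carry invariant positively curved metrics. We also do not classify the odd-dimensional actions.
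\end{remark}

The proof has two parts. The first develops three tools:
\begin{itemize}
\item a Jacobi field argument, which determines the slice representations;
\item a quantitative comparison of four points in a branched cover, which applies where the usual count of small points gives no contradiction;
\item an obstruction argument, which recovers the manifold from a planar graph.
\end{itemize}
The second part lists the possible graphs, shows that they are planar, and matches each with a model.

Section \ref{S:prelim} collects background. The three tools occupy Sections \ref{S:slices}, \ref{S:four} and \ref{S:recover}. The graphs are classified in Section \ref{S:graphs}, and the theorems are proved in Section \ref{S:proofs}. Appendix \ref{A:models} computes the graphs of the models.

\section{Preliminaries}\label{S:prelim}

In this section $G$ and $M$ are as in Theorem \ref{T:C}, with an arbitrary graph. We put $X=M/G$ and denote the projection by $\pi$.

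\subsection{The singular graph}\label{SS:graph}

We use the following facts from \cite[Section 2.3]{KR25}.

The principal isotropy group is trivial, and the identity component of any isotropy group is trivial or a circle. The space $X$ is a positively curved Alexandrov space homeomorphic to $S^3$. The non-principal orbits form a graph $\Gamma\subset X$. Along an edge the isotropy group is cyclic, and its order is the \emph{weight} of the edge.

There are two kinds of vertices. An \emph{orbifold vertex} has a finite non-cyclic isotropy group $K$, which acts on the slice as a subgroup of $\SO(3)$. It meets three edges, whose weights are
\[
(2,2,k),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5)\qquad\text{for}\qquad K=D_k,\ A_4,\ S_4,\ A_5,
\]
respectively. A \emph{non-orbifold vertex} has one-dimensional isotropy. If it meets at most two edges, of weights $p$ and $q$, where a missing edge is given weight $1$, then its space of directions is the spindle
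\[
S^2_{p,q}=\bigl([0,\tfrac\pi2]\times\R/2\pi\Z,\ dt^2+\varphi_{p,q}(t)^2d\vartheta^2\bigr),\qquad
\varphi_{p,q}(t)=\frac{\sin t\cos t}{\sqrt{p^2\cos^2t+q^2\sin^2t}} .
\]
We say that such a vertex has \emph{type} $(p,q)$. Since $\varphi_{p,q}^{-2}=p^2/\sin^2t+q^2/\cos^2t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:thin}
\varphi_{p,q}\leq\frac1{p+q}.
\end{equation}

\subsection{Small points}

A metric space is \emph{small} if the three distances between any three of its points add up to at most $\pi$. A point of an Alexandrov space is small if its space of directions is. A positively curved Alexandrov space has at most three small points \cite{HK89,GM95}.

The round sphere $S^2_{1,1}$ of radius $1/2$ is small, and $\varphi_{p,q}\leq\varphi_{1,1}/\min(p,q)$. Hence $S^2_{p,q}$ is small and has diameter $\pi/2$. If $p,q\geq2$, the same holds for its double cover branched at the two poles.

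Throughout the paper we write
\[
\beta_0=\arccos(1/\sqrt3)=54.73\ldots^\circ .
\]

\begin{lemma}\label{L:radius}
Let $\Sigma$ be a surface with $\curv\geq1$. Suppose that all its points lie within distance $\beta_0$ of a point with cone angle $\alpha$. If $\alpha\leq\pi$, then $\Sigma$ is small. If $\alpha\leq\pi/2$, then $\diam\Sigma\leq\beta_0$.
\end{lemma}

\begin{proof}
Consider points at distances $r_i\leq\beta_0$ from the cone point, in directions making angles $\theta_{ij}\leq\alpha/2$. By hinge comparison their distances are at most $D(r_i,r_j,\theta_{ij})$, the third side of the corresponding hinge in the unit sphere. Since $D\leq\pi/2$ in this range, $D$ is convex in each radius. We may therefore assume that every $r_i$ is $0$ or $\beta_0$. Note that
\[
D(\beta_0,\beta_0,\theta)\leq\theta\sin\beta_0,\qquad D(\beta_0,\beta_0,\pi/2)=\arccos(1/3)=\pi-2\beta_0 .
\]
Take three points. If all three radii are $\beta_0$, the first estimate and $\sum\theta_{ij}\leq\alpha$ bound the sum of the distances by $\pi$. Otherwise the second estimate does. The diameter bound follows from $\frac\pi4\sin\beta_0<\beta_0$.
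\end{proof}

The space $S^2/K$ is the double of a spherical triangle, and the side lengths of that triangle give the following.
\begin{itemize}
\item[(a)] $S^2/A_4$ lies within $\beta_0$ of its cone point of order two.
\item[(b)] $S^2/S_4$ and $S^2/A_5$ lie within $\beta_0$ of the cone point of order four and five, respectively. They also lie within $\pi/4$ of the cone point of order two.
\end{itemize}
In particular these three spaces are small, as is known from \cite{MS05}.

\subsection{Quotient geodesics}\label{SS:tracks}

The horizontal geodesic lying over an edge projects into $\Gamma$ for all time. We call its image the \emph{track} of the edge. All edges in a track have the same weight. By \cite[Lemma 2.10]{KR25}, every track contains a non-orbifold vertex.

Suppose that a track reaches an orbifold vertex with group $K$, in the direction $v$. It turns back if $-v\in Kv$, and otherwise it passes into another edge. Passing occurs only between the two edges of weight three for $K=A_4$, and between the two edges of weight two for $K=D_k$ with $k$ odd. In particular, no track passes through a vertex whose three weights are equal.

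\subsection{Branched covers}

Let $b=b_1(\Gamma)$. By Alexander duality, $H_1(X\setminus\Gamma;\Z_2)\cong\Z_2^b$. This group is generated by the meridians of the edges, and a meridian is non-zero exactly when its edge lies on a cycle. Let $\hat X\to X$ be the associated branched cover with deck group $\Z_2^b$, equipped with the lifted length metric.

The next lemma is the method of \cite[Lemma 2.3]{GW14} and \cite[Proposition 2.14]{KR25}, applied to all cycles at once.

\begin{lemma}\label{L:cover}
The space $\hat X$ is a closed three-manifold and a positively curved Alexandrov space. Suppose that every non-orbifold vertex meets at most two edges. Let $s_1$ be the number of non-orbifold vertices that lie on a cycle, and $s_0$ the number that do not. Then
\begin{equation}\label{E:count}
|\pi_1(\hat X)|\cdot\bigl(2^bs_0+2^{b-1}s_1\bigr)\leq3 .
\end{equation}
\end{lemma}

\begin{proof}
Over an edge of weight $m$ the cone angle of $\hat X$ is $2\pi/m$ or $4\pi/m$, so it is at most $2\pi$. Thus every space of directions of $\hat X$ is an orientable surface with $\curv\geq1$, hence a sphere.

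Let $U\subset\hat X$ be the open dense set of points near which $\hat X\to X$ is a local isometry onto the principal stratum, or an orbifold chart. On $U$ the metric is smooth, and by O'Neill's formula its curvature is bounded below by a positive constant.

A shortest path between two points of $U$ stays in $U$. Indeed, at a first point outside $U$, its two directions would have distance $\pi$. The space of directions would then be a spherical suspension with these two poles. The incoming direction is not tangent to an edge of cone angle less than $2\pi$, so this suspension would be the unit sphere. That happens only at points of $U$. The globalization theorem for incomplete geodesic spaces \cite{Pet16} now shows that $\hat X$ is positively curved.

A non-orbifold vertex has $2^{b-1}$ preimages if it lies on a cycle, and $2^b$ otherwise. At each preimage the space of directions is $S^2_{p,q}$, or its branched double cover with $p,q\geq2$. All these points are therefore small. Counting their preimages in the universal cover of $\hat X$ gives \eqref{E:count}.
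\end{proof}

\part{Techniques for restricting and recognizing the action}

\section{Slice representations}\label{S:slices}

For $G=\SU(2)$ or $\SO(3)$, write $\mathfrak g=\mathfrak t\oplus\m$. As a representation of $T$, the plane $\m$ is $\C_2$ or $\C_1$, respectively. The following is a form of Wilking's isotropy lemma \cite{Wil06}. Gao and Liu \cite{GL26} use such an argument for $\SU(2)$.

\begin{lemma}\label{L:jacobi}
Let $G=\SU(2)$ or $\SO(3)$ act isometrically on a closed positively curved manifold $M$. Let $H\subset T$ be a closed subgroup acting irreducibly on $\m$. Let $\gamma\colon\R\to M$ be a horizontal geodesic that is fixed by $H$ and contains no fixed point of $G$. Then the $H$-representation $T_{\gamma(0)}M$ contains at least two copies of $\m$.
\end{lemma}

\begin{proof}
The evaluation map $\m\to T_{\gamma(t)}M$ is $H$-equivariant. It is non-zero, because $\m$ generates $\mathfrak g$. Hence it is injective for every $t$. Let $E_t$ be its image.

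Suppose that $\m$ occurs only once. Then $E_t$ is an isotypic component, so $E$ is parallel along $\gamma$. It is spanned at all times by action fields, which are Jacobi fields. The formula $A(\xi^*)=\nabla_{\gamma'}\xi^*$ for $\xi\in\m$ defines an endomorphism of $E$ with $A'+A^2+R(\cdot,\gamma')\gamma'=0$. It is symmetric, since $\gamma$ is horizontal. So $u=\operatorname{tr}A$ satisfies $u'+u^2/2<0$ on all of $\R$. No function does.
\end{proof}

\begin{proposition}\label{P:slices}
Let $M^6$ be as in Theorem \ref{T:B}, with $G=\SO(3)$.
\begin{enumerate}
\item There is at least one non-orbifold vertex. Each has isotropy group $T$ and slice $\C_p\oplus\C_q$, where $(p,q)$ is of the form $(1,q)$ or $(p,p+1)$.
\item At an orbifold vertex with group $K\subset G$, the slice representation is the given action of $K$ on $\R^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Berger's theorem on zeros of Killing fields, $T$ has a fixed point $x$. Its isotropy group is $T$ or $\OO(2)$. Since $\partial X=\emptyset$, the slice at $x$ is $\C_p\oplus\C_q$ with $1\leq p\leq q$.

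An element of $\OO(2)\setminus T$ fixing $x$ would be antilinear on the slice and a reflection on $\m$. It would reverse the orientation of $M$, which is impossible since $G$ is connected. (This observation is also made in \cite{GL26}.) So $G_x=T$, and $\gcd(p,q)=1$ because the principal isotropy group is trivial.

Now take a point with isotropy group $\Z_m\subset T$, where $m\geq3$. Its tangent space is $\mathfrak t\oplus\m\oplus\R\oplus L$, where $\R$ is tangent to the edge and $L$ is a plane. Apply Lemma \ref{L:jacobi} to the geodesic along the edge. It gives
\begin{equation}\label{E:match}
L\cong\m\quad\text{as real representations of }\Z_m .
\end{equation}
If $q\geq3$, this says that $p\equiv\pm1\pmod q$, so $p=1$ or $p=q-1$. If $q\leq2$, then $p=1$. This proves (1).

For (2), a non-trivial element $g\in K$ acts on the slice as a rotation, so it lies in the isotropy group $\Z_m$ of an adjacent edge. By \eqref{E:match}, its rotation angles on the slice and on $\R^3$ agree. For $m=2$ this is automatic. The two representations thus have the same character.
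\end{proof}

\section{A four-point estimate}\label{S:four}

This section uses only the geometry of the quotient, and applies in every dimension.

\begin{proposition}\label{P:lollipop}
In the situation of Theorem \ref{T:C}, the group $K$ at the trivalent vertex of the lollipop is not $S_4$ or $A_5$.
\end{proposition}

\begin{proof}
Suppose that it is. Denote the trivalent vertex by $o$, the other vertex on the cycle by $h$, and the end of the tail by $h'$. Here $\hat X$ is the double cover branched along the cycle. Let $\iota$ be its deck involution. The points $o$ and $h$ have one preimage each, denoted by the same letters, and $h'$ has two preimages $h_1,h_2$. The points $h$, $h_1$ and $h_2$ are small.

\textbf{Case 1:} The edge of weight four or five lies on the cycle. The corresponding point of $\Sigma_o\hat X$ has cone angle at most $\pi$, and by (b) all of $\Sigma_o\hat X$ lies within $\beta_0$ of it. By Lemma \ref{L:radius}, $o$ is a fourth small point, a contradiction.

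\textbf{Case 2:} The cycle has weights $2$ and $3$, and the tail has weight $\ell\in\{4,5\}$. Then $h$ has type $(2,3)$ and $h'$ has type $(1,\ell)$. For $\ell=4$ the point $o$ is not small in $\hat X$, so a finer argument is needed.

We work with Euclidean comparison angles in $\hat X$, measured in degrees. By Toponogov's theorem, each is at most the angle between any choice of the corresponding shortest paths. Let $\beta,\theta,\psi$ be the comparison angles of the triangle $ohh_1$ at $o,h,h_1$. The triangles $oh_1h_2$ and $hh_1h_2$ are isosceles. Let $\sigma$ and $\delta$ be their comparison base angles.

The sides of $ohh_1$ have the same lengths as those of $ohh'$ in $X$. By (b) and Lemma \ref{L:radius}, $\diam(S^2/K)\leq\beta_0$. Also by (b), $\Sigma_o\hat X$ lies in a ball of radius $45^\circ$. Therefore
\begin{equation}\label{E:ato}
\beta\leq\beta_0,\qquad\sigma\geq45^\circ .
\end{equation}

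The space $\Sigma_h\hat X$ has the metric $dt^2+4\varphi_{2,3}^2d\vartheta^2$, and $\iota$ acts on it by $\vartheta\mapsto\vartheta+\pi$. By \eqref{E:thin}, $\iota$ moves each direction by at most $2\pi/5=72^\circ$. Applying this to a shortest path from $h$ to $h_1$ gives $180^\circ-2\delta\leq72^\circ$. Since $h$ is small, we also have $2\theta+(180^\circ-2\delta)\leq180^\circ$. Hence
\begin{equation}\label{E:ath}
\delta\geq54^\circ,\qquad\delta\geq\theta .
\end{equation}

Since $h_1$ is small, $\psi+\sigma+\delta\leq180^\circ$. As $\psi=180^\circ-\beta-\theta$, this yields
\begin{equation}\label{E:ath1}
\sigma+\delta\leq\beta_0+\theta .
\end{equation}
Finally, the two isosceles triangles have the same base, so $|oh_1|\cos\sigma=|hh_1|\cos\delta$. The law of sines turns this into
\begin{equation}\label{E:sines}
\sin\theta\cos\sigma=\sin\beta\cos\delta .
\end{equation}

We now combine these relations. By \eqref{E:ath} and \eqref{E:ath1},
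\[
\sigma\leq\beta_0\qquad\text{and}\qquad\sigma<\theta+0.75^\circ .
\]
The second inequality and \eqref{E:ato} give $\theta>44^\circ$. The first, together with \eqref{E:sines} and $\delta\geq\theta$, gives $\sin\theta\cos\beta_0\leq\sin\beta_0\cos\theta$. Thus $\theta\leq\beta_0$, and so $\psi\geq180^\circ-2\beta_0>70^\circ$.

From \eqref{E:sines} we also get
\[
\sin\theta\cos\sigma\leq\sqrt{2/3}\,\cos54^\circ<0.48 .
\]
If $\theta\leq50^\circ$, then on the contrary
\[
\sin\theta\cos\sigma>\tfrac12\bigl(\sin(2\theta+0.75^\circ)-\sin0.75^\circ\bigr)
\geq\tfrac12\bigl(\sin100.75^\circ-\sin0.75^\circ\bigr)>0.484 .
\]
So $\theta>50^\circ$. It follows that $\cos\sigma<0.48/\sin50^\circ<0.627$, and hence $\sigma>51^\circ$.

Consequently $\Sigma_{h_1}\hat X=S^2_{1,\ell}$ contains three points whose mutual distances are at least $51^\circ$, $54^\circ$ and $70^\circ$. Order them by their coordinates $t_1\leq t_2\leq t_3$, and call the distances $d_{ij}$. By \eqref{E:thin} we have $\varphi_{1,\ell}\leq1/5$, and so
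\[
d_{ij}^2\leq(t_i-t_j)^2+(36^\circ)^2 .
\]
Of $d_{12}$ and $d_{23}$, one is at least $51^\circ$ and the other is at least $54^\circ$. Therefore
\[
d_{13}\geq t_3-t_1\geq\Bigl(\sqrt{51^2-36^2}+\sqrt{54^2-36^2}\Bigr)^\circ>76^\circ .
\]
The three distances add up to more than $181^\circ$. This is impossible, because $S^2_{1,\ell}$ is small.
\end{proof}

\section{Recovering the manifold from its graph}\label{S:recover}

In this section $G=\SO(3)$, and no curvature assumption is made. For actions with cyclic finite isotropy, related gluing results appear in \cite{GL26}.

\begin{definition}
A closed, simply connected, smooth $G$-manifold of dimension six is \emph{standard} if the following conditions hold.
\begin{enumerate}
\item The principal isotropy group is trivial, and the quotient has no boundary.
\item The isotropy groups and slices at the vertices are as in Proposition \ref{P:slices}.
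\item The graph $\Gamma$ is one of those in Table \ref{Tb:graphs}, and it is \emph{planar}, that is, isotopic to a graph in the equatorial sphere of $X\cong S^3$.
\end{enumerate}
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}
\hline
Graph & Weights & Model\\ \hline\hline
two points & & $N_{1,1}$\\ \hline
one edge & $q\geq2$ & $N_{1,q}$\\ \hline
cycle with two vertices & $p,\ p+1$, with $p\geq2$ & $N_{p,p+1}$\\ \hline
one edge and a point & $2$ & $B_1$\\ \hline
path with two edges & $q,\ q+1$, with $q\geq2$ & $B_q$\\ \hline
tripod with center $D_k$ & $2,\ 2,\ k$, with $k\geq2$ & $Y_k$\\ \hline
lollipop with vertex $D_3$ & cycle $2,3$; tail $2$ & $\CP^3$\\ \hline
lollipop with vertex $A_4$ & cycle $2,3$; tail $3$ & $Q^3$\\ \hline
theta graph with vertices $D_3$, $A_4$ & two arcs $2$ and $3$; third arc $2,3$ & $S^6$\\ \hline
\end{tabular}
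\medskip
\caption{Graphs and models. The third arc of the theta graph is subdivided by a vertex of type $(2,3)$, with the edge of weight two ending at $D_3$.}
\label{Tb:graphs}
\end{table}

\begin{proposition}\label{P:unique}
Two standard $G$-manifolds with isomorphic weighted graphs are equivariantly diffeomorphic.
\end{proposition}

\begin{proof}
Call them $M$ and $M'$. Remove from each a small tube around the orbit of every vertex. The quotients of what remains are compact orbifolds $X_0$ and $X_0'$, whose singular sets consist of arcs. The graphs are planar forests, circles, circles with a tail, or theta graphs. Hence there is an orbifold diffeomorphism $f\colon X_0\to X_0'$ inducing the isomorphism of the graphs. We construct an equivariant diffeomorphism over the vertices, then over the edges, and then over the rest.

\textbf{Step 1:} The vertices. Corresponding tubes are both of the form $G\times_KD$, for the same linear $K$-disk $D$. If $n\in N(K)$ and $A\in\OO(D)$ induce the same automorphism of $K$, then
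\[
[g,v]\longmapsto[gn^{-1},Av]
\]
is an equivariant diffeomorphism of the tube.

For finite $K$, take $A$ in the normalizer of $K$ in $\OO(3)$, and $n=\pm A$. These maps realize every weight-preserving permutation of the cone points of $\partial D/K$, with either orientation. For $K=T$, take $A$ to be complex conjugation and $n\in\OO(2)\setminus T$. This map reverses the orientation of $\partial D/K$ and fixes its cone points, whose orders are distinct.

On a sphere with at most three cone points, an orientation-preserving orbifold diffeomorphism fixing each cone point is isotopic to the identity. So, after an isotopy of $f$ near $\partial X_0$, there are equivariant diffeomorphisms between the tubes that induce $f$ on $\partial X_0$. We identify $X_0$ with $X_0'$ by means of $f$. It remains to extend over $X_0$ an isomorphism of principal $G$-orbibundles that is given over $\partial X_0$.

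\textbf{Step 2:} The edges. Over a tubular neighborhood of an edge $e$ of weight $m$, both manifolds are isomorphic to $(G\times_{\Z_m}D^2)\times[0,1]$. An automorphism of $G\times_{\Z_m}D^2$ over the identity is a map $u\colon D^2\to G$ with $u(kv)=ku(v)k^{-1}$ for $k\in\Z_m$. By scaling $v$, the group of these maps retracts onto the centralizer $Z(\Z_m)$.

The only obstruction to extending the isomorphism along $e$ is therefore an element $c(e)\in\pi_0(Z(\Z_m))$. For $m\geq3$ the centralizer is $T$, and there is no obstruction. For $m=2$ it is $\OO(2)$, and $c(e)\in\Z_2$.

At a dihedral vertex we may compose with $[g,v]\mapsto[gz,v]$, where $z$ is the half-turn about the main axis. For $D_2$, any of the three axes can be used. This map covers the identity, and it changes $c$ on the two edges of weight two whose axes are perpendicular to that of $z$. Each graph in Table \ref{Tb:graphs} either has at most one edge of weight two, or has all such edges meeting at one dihedral vertex. We can thus arrange that $c(e)\neq0$ for at most one edge.

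\textbf{Step 3:} The last edge. Let $W$ be the complement of an open regular neighborhood of $\Gamma$. Both manifolds are principal bundles over $W$. Hence $w_2$ evaluates to zero on the total class $[\partial W]$ for each of them.

Suppose that $c(e)\neq0$ for exactly one edge. Then $M'|_{\partial W}$ is obtained from $M|_{\partial W}$ by cutting along a meridian of $e$ and regluing by a constant $w\in\OO(2)\setminus T$. Let $R_s\in T$ be the rotation by the angle $s$. In a trivialization of $G\times_{\Z_2}S^1$ over the meridian $S^1/\Z_2$, the regluing map is the loop
\[
s\longmapsto R_s\,w\,R_s^{-1}=R_{2s}\,w,\qquad0\leq s\leq\pi .
\]
This loop generates $\pi_1(G)$. The regluing therefore changes $\langle w_2,[\partial W]\rangle$, a contradiction. So the isomorphism extends over all the edges.

\textbf{Step 4:} The complement. Since $\pi_0(G)$ and $\pi_2(G)$ vanish, the only obstruction to extending over $W$ lies in
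\[
H^2(W,\partial W;\pi_1(G))\cong H_1(W;\Z_2).
\]
This group is generated by the meridians of the edges.

Along any edge $e$ we may change the isomorphism by a map $[0,1]\to T$ that is the identity near both ends and winds once around $T$. On $\partial W$, this gauge transformation defines the class in $H^1(\partial W;\Z_2)$ that is Poincar\'e dual to the meridian of $e$. Under duality, the coboundary $H^1(\partial W)\to H^2(W,\partial W)$ is the map $H_1(\partial W)\to H_1(W)$ induced by inclusion. So the obstruction changes by the meridian of $e$, and we can make it vanish.

The resulting isomorphism can be chosen smooth and compatible with collars. This proves the proposition.
\end{proof}

\begin{lemma}\label{L:parity}
Suppose that $M$ satisfies the first two conditions for a standard manifold. Then $\Gamma$ is not one point, three points, or the disjoint union of a point and an edge of weight $q\geq3$.
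\end{lemma}

\begin{proof}
In these cases $\partial W$ has one sphere for each component of $\Gamma$, and the values of $w_2$ on these spheres add up to zero.

Around an isolated vertex, the bundle is the extension of the Hopf bundle along $T\subset\SO(3)$, so the value is $1$. Around an edge of weight $q\geq3$, Steps 1 and 2 identify the $G$-manifold with a neighborhood of the same edge in $N_{1,q}$. There the edge is all of the graph, so the value is $0$. In each of the three cases the sum would be $1$.
\end{proof}

\part{Applying the techniques to the quotient space}

\section{The structure of the singular graph}\label{S:graphs}

Abstract lists of graphs were obtained in \cite[Proposition 5.1]{KR25} and \cite{GL26}. We derive the shorter list directly, because the same count also controls the embedding.

\begin{proposition}\label{P:standard}
Let $M^6$ be as in Theorem \ref{T:B}, with $G=\SO(3)$. Then $M$ is standard.
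\end{proposition}

\begin{proof}
By Proposition \ref{P:slices}, the non-orbifold vertices meet at most two edges, so \eqref{E:count} applies. By Section \ref{SS:tracks}, every component of $\Gamma$ contains a non-orbifold vertex.

We first note that no edge has both ends at the same vertex. At a non-orbifold vertex, this is because $p$ and $q$ are coprime. At an orbifold vertex, the track of such an edge would have to pass into the third edge. All three weights would then be equal, and no track passes through such a vertex.

\textbf{Case 1:} $b=0$. There are at most three non-orbifold vertices, and every leaf is one of them.

If there is an orbifold vertex, then $\Gamma$ is a tripod. Its center cannot be small, so the group there is dihedral.

Otherwise $\Gamma$ is a union of points and paths, with at most three vertices in all. By Proposition \ref{P:slices}, the two weights of a path with two edges are consecutive. After Lemma \ref{L:parity}, only the graphs in Table \ref{Tb:graphs} remain.

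\textbf{Case 2:} $b=1$. Now $2s_0+s_1\leq3$.

Suppose that the cycle has no orbifold vertex. Then adjacent weights on it differ by one, so it has an even number of vertices. Hence $s_1=2$ and $s_0=0$, and $\Gamma$ is the cycle with weights $p,p+1$.

Suppose instead that the cycle has an orbifold vertex. The tree attached there ends in at least one leaf, and $s_0\leq1$. So this tree is a single edge, and there are no other trees or components. The cycle has more than one edge, so $s_1=1$. Thus $\Gamma$ is a lollipop. Its cycle has weights $p,p+1$, and its tail has some weight $\ell$. By Proposition \ref{P:lollipop}, the trivalent vertex is dihedral or tetrahedral. This leaves $p=2$ and $\ell\in\{2,3\}$.

\textbf{Case 3:} $b\geq2$. Then \eqref{E:count} forces $b=2$, $s_0=0$ and $s_1=1$. So $\Gamma$ is connected and has no leaves. It has two orbifold vertices, and a single non-orbifold vertex $h$, which lies on a cycle and has type $(p,p+1)$.

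If $\Gamma$ consisted of two cycles joined by an arc, the cycle missing $h$ would be a single edge. So $\Gamma$ is a theta graph, with $h$ on one of its arcs.

Each of the other two arcs must lie on one of the two tracks that start at $h$. They cannot lie on the same track, because that track would then pass through a vertex with three equal weights. So these two arcs have weights $p$ and $p+1$. The orbifold vertices then have weights $(p,p,p+1)$ and $(p,p+1,p+1)$, which is possible only for $p=2$.

\textbf{Planarity.} Forests are planar. In Cases 2 and 3, the second factor in \eqref{E:count} is $2$ or $3$. Hence $\hat X$ is simply connected, and by Perelman's theorem it is a three-sphere. Every smooth action of a finite group on $S^3$ is conjugate to an orthogonal action \cite{DL09}. Applying this to the deck group shows that the cycle is unknotted in Case 2, and that the theta graph is planar in Case 3. The tail of a lollipop has a free end, so it can be shrunk along itself and then placed in the plane of the cycle.
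\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:B}]
Since $\dim M$ is even, a maximal torus of $G$ has a fixed point by Berger's theorem. Isotropy groups have rank at most one, so $G$ is $S^1$, $\SU(2)$ or $\SO(3)$. The principal isotropy group is trivial, so $\dim M=\dim G+3$.

The case $G=S^1$ is the main theorem of \cite{GW14} in positive curvature. The case $G=\SU(2)$ is \cite[Theorem 1.3]{GL26}.

For $G=\SO(3)$, the manifold $M$ is standard by Proposition \ref{P:standard}. By Appendix \ref{A:models}, each model in Table \ref{Tb:graphs} is standard and has the indicated graph. Proposition \ref{P:unique} identifies $M$ with one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
There is an effective isometric action of $G=\SU(2)$ or $\SO(3)$. We use the following results of Liu and of Gao and Liu.
\begin{itemize}
\item If the principal isotropy group is non-trivial, then $M\cong S^6$ \cite[Theorem 1.1]{Liu}.
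\item If $G=\SU(2)$ has a fixed point, then $M\cong S^6$ or $\CP^3$ \cite[Theorem 1.2]{Liu}.
\item If $G=\SO(3)$ has cohomogeneity three and $\partial X\neq\emptyset$, then $M$ is diffeomorphic to $S^6$, to a linear $S^2$-bundle over $S^4$, or to some $M_j$ \cite[Theorem 1.2]{GL26}.
\end{itemize}
We may therefore assume that the principal isotropy group is trivial.

Suppose that $G=\SU(2)$ and $\partial X\neq\emptyset$. A boundary face cannot consist of exceptional orbits \cite[Theorem IV.3.12]{Br72}, so its isotropy group is $G$ or $T$. In the second case the tangent representation of $T$ is $\C_2\oplus\C_1\oplus\R^2$, which contains $\m=\C_2$ only once. Lemma \ref{L:jacobi} then shows that $G$ has a fixed point. So this case is covered by the list above.

The remaining case is $\partial X=\emptyset$, where Theorem \ref{T:B} applies. The manifolds $N_{p,q}$ are the sphere bundles of rank-five bundles over $S^2$. For the weights that occur, these bundles have $w_2=0$, so $N_{p,q}\cong S^2\times S^4$. The manifolds $B_q$ are linear $\CP^2$-bundles over $S^2$.

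The statement about cohomology holds for $M_j$ by \cite[Theorem 1.2 and Corollary 1.4]{GL26}, and it is classical for the other manifolds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
The first assertion is Proposition \ref{P:lollipop}. The second is verified in Section \ref{SS:quadric}.
\end{proof}

\appendix
\section{The actions realizing the graphs}\label{A:models}

We check that the $\SO(3)$-manifolds in Table \ref{Tb:graphs} are standard and have the stated graphs. All of them are simply connected.

\subsection{Bundles over the two-sphere}

The quotient of $G\times_TF$ is $F/T$, with the same isotropy groups and slices. For $N_{p,q}$, this quotient is the suspension of $S^2_{p,q}$. The graph consists of the two suspension points and the suspensions of the cone points, so it is planar.

For $B_q$, the three $T$-fixed points of $\CP^2$ have types $(1,q+1)$, $(1,q)$ and $(q,q+1)$. The coordinate lines joining them have isotropy groups of orders $1$, $q$ and $q+1$. This gives the forests in Table \ref{Tb:graphs}.

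\subsection{The Schwarzenberger manifolds}

Every $G$-orbit in $\PP(V_2)$ meets the arc $f_s=x^2+sy^2$, $0\leq s\leq1$, exactly once. The isotropy group is $T$ for $s=0$, a group $\Z_2$ for $0<s<1$, and a conjugate of $\OO(2)$ for $s=1$. The normal weights of the two singular orbits are $2$ and $1$, respectively.

For $0\leq s<1$, the classes of $y^k$ and $xy^{k-1}$ form a basis of $V_k/f_sV_{k-2}$. At $s=0$, the group $T$ rotates the fiber of $Y_k$ with weight one, which gives two vertices of type $(1,2)$. For $0<s<1$, the group $\Z_2$ acts on the fiber by a half-turn, which gives two edges of weight two.

The orbit with $s=1$ contains $f=xy$. Over this point the classes of $x^k$ and $y^k$ form a basis. So $T$ rotates the fiber with weight $k$, and $\OO(2)\setminus T$ exchanges its poles. The poles give a vertex of type $(1,k)$, and the two open hemispheres without their poles give an edge of weight $k$. The equator is a single $\OO(2)$-orbit with isotropy group $D_k$. The two edges of weight two end there, since a half-turn exchanging the poles has its fixed points on the equator.

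The graph is thus a tripod. On the slice at its center, $\Z_k$ acts as on $\R\oplus\C_1$. So the slice representation of $D_k$ is the required one.

\subsection{The sphere and the projective space}

On $S^6\subset\R^7$ and on $\CP^3=\PP(V_3)$, the fixed points of $T$ are isolated. Hence a boundary face of the quotient would consist of exceptional orbits, which is excluded by \cite[Theorem IV.3.12]{Br72}. Both actions preserve positively curved metrics, so they are standard by Proposition \ref{P:standard}.

The sphere has a single non-orbifold vertex, of type $(2,3)$. The projective space has two, of types $(2,3)$ and $(1,2)$, represented by $x^3$ and $x^2y$. These data determine the entries in Table \ref{Tb:graphs}.

\subsection{The quadric and the Berger space}\label{SS:quadric}

The fixed points of $T$ on $Q^3\subset\PP(V_4)$ are $x^4$, $x^3y$, $xy^3$ and $y^4$. Up to sign, the tangent weights are $(1,2,3)$ at $x^4$ and $(1,1,3)$ at $x^3y$. So the principal isotropy group is trivial, and as above the quotient has no boundary. There are two non-orbifold vertices, of types $(2,3)$ and $(1,3)$, each with isotropy group $T$.

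Let $H\subset\SO(5)$ be the irreducible copy of $\SO(3)$, and let $L=\SO(3)\times\SO(2)$. Then $Q^3=\SO(5)/L$, and the Berger space $\SO(5)/H$ is positively curved \cite{Ber61}. The quotients $Q^3/H$ and $(\SO(5)/H)/L$ are the same double coset space, with the same isotropy groups and slice representations. Therefore \eqref{E:count} applies to the graph.

The graph has exactly one leaf and no isolated vertex, so $b\geq1$. The leaf gives $s_0\geq1$, and there are two non-orbifold vertices in all. So \eqref{E:count} forces $b=1$, $s_0=s_1=1$ and $\pi_1(\hat X)=1$. The graph is thus a lollipop whose cycle has weights $2,3$ and whose tail has weight $3$. It is planar by the last paragraph of the proof of Proposition \ref{P:standard}.

The group at the trivalent vertex is $A_4$, which has only one faithful representation in $\SO(3)$ up to equivalence. Hence $Q^3$ is standard, and the Berger space realizes the tetrahedral lollipop.

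\end{document}
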